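# Strong convergence of the permutation model for free random variables, with optimal tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges and Nechita, extending work of Biane, showed that normalized sums of cycles $(0\,a_1\cdots a_r)$ converge in moments to Chebyshev polynomials of a free Brownian motion. We upgrade this to convergence of spectra. For every self-adjoint polynomial in these sums, the proportion of eigenvalues at distance at least $\varepsilon$ from the limiting spectrum is at most $C\exp(-c\,\varepsilon^{3/2}\sqrt n)$. Both exponents are optimal. We prove a version that is uniform over all characters of the infinite symmetric group. It implies that the norm of an arbitrary polynomial in $N\times N$ GUE matrices exceeds its free limit by at most $O((\log N/N)^{2/3})$, improving the rate $(\log N/N)^{1/2}$. We also show that the Chebyshev identity persists for cycle lengths $r=o(n^{1/6})$, and that the exponent $1/6$ is optimal.

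## 1. Introduction

### 1.1 Previous results

Let $\mathcal S$ be the group of finitely supported permutations of $\{0,1,2,\dots\}$, and let
$$M_r(n,t)=n^{-r/2}\sum (0\,a_1\cdots a_r)\in\mathbb C[\mathcal S],$$
where the sum is over distinct integers $a_1,\dots,a_r\in[1,nt]$. For the canonical trace, Biane [3] proved that $M_1(n,\cdot)$ converges in moments to a free Brownian motion $M_1(\cdot)$. The main theorem of Benaych-Georges and Nechita [2] says that all the $M_r(n,t)$ converge jointly in moments to
$$M_r(t)=t^{r/2}U_r(t^{-1/2}M_1(t)),$$
where $U_0=1$, $U_1=x$ and $U_{r+1}=xU_r-U_{r-1}$.

For $r=1$, Köstler and Nica [14] and Campbell, Köstler and Nica [5] replaced the canonical trace by certain other fixed characters. They obtained traceless GUE and CCR-GUE limits.

These theorems concern moments of fixed order. For the single element $M_1(n,1)$, sharp tails follow from results on longest increasing subsequences [8, 15, 18]. That argument diagonalizes a Jucys–Murphy element and does not apply to polynomials in several noncommuting sums. To my knowledge, no comparable estimate was known for such polynomials.

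For GUE matrices, convergence of norms of polynomials, called *strong convergence*, is due to Haagerup and Thorbjørnsen [13]. The best rate I know of for arbitrary polynomials is that of Chen, Garza-Vargas and van Handel [6]. They obtain a tail with exponent $N\varepsilon^2$, hence an excess norm $O((\log N/N)^{1/2})$, extending a similar rate of Parraud for scalar coefficients. They note that this is not expected to be optimal. Fronk, Krüger and Nemish [9] obtained the rate $N^{-2/3+o(1)}$ for quadratic polynomials.

### 1.2 Setting

A *character* of $\mathcal S$ is a positive definite class function $\chi$ with $\chi(\mathrm{id})=1$. Let $\mathcal K$ be the Hilbert space obtained from $\mathbb C[\mathcal S]$ with $\langle\sigma,\pi\rangle=\chi(\sigma^{-1}\pi)$, and let $\Omega$ be the vector $\mathrm{id}$. Permutations act by left multiplication. They generate a von Neumann algebra with faithful trace $\tau=\langle\Omega,\cdot\,\Omega\rangle$. Write $\|x\|_p=\tau(|x|^p)^{1/p}$.

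Put $\gamma_a=(0\,a)$. For fixed $\sigma,\pi$, the number $\chi(\sigma^{-1}\gamma_z\pi)$ is independent of $z$ for large $z$. So the weak operator limit $A=\lim_z\gamma_z$ exists. Set
$$Y_a=\gamma_a-A,\qquad \rho=\|A\|\le 1 .$$
Taking iterated limits shows that $\tau(A^k)$ is the value of $\chi$ on a $(k+1)$-cycle. This gives the following examples.

- For the canonical trace, $A=0$ and $\rho=0$.
- Let $\chi_N$ be the normalized trace of the action permuting tensor factors $\mathbb C^N$. Then $A=N^{-1}1$ and $\rho=1/N$.
- For the extreme character with Thoma parameters $(\alpha,\beta)$, we have $\tau(A^{2k})=\sum_i(\alpha_i^{2k+1}+\beta_i^{2k+1})$ for $k\ge1$. Hence $\rho=\max(\alpha_1,\beta_1)$.

A *box* is a product $B=B_1\times\dots\times B_r$ of bounded intervals of the form $(t,t']\subset(0,\infty)$. Define
$$\Phi_B(y)=n^{-r/2}\sum_{\substack{a_j\in nB_j\cap\mathbb Z\\ a_1,\dots,a_r\text{ distinct}}}y_{a_1}\cdots y_{a_r},\qquad I_n(B)=\Phi_B(Y).$$
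Since $(0\,a_1\cdots a_r)=\gamma_{a_r}\cdots\gamma_{a_1}$, the canonical trace gives $I_n((0,t]^r)=M_r(n,t)$.

The limits act on the full Fock space over $L^2(\mathbb R_+)$, with creation operators $l(\psi)$ and vacuum state $\varphi$. The multiple Wigner integral is the linear map given, for real $\psi_j$, by
$$W(\psi_1\otimes\dots\otimes\psi_r)=\sum_{j=0}^r l(\psi_1)\cdots l(\psi_j)\,l(\psi_{j+1})^*\cdots l(\psi_r)^* .$$
We use the following standard facts [4]. This operator is a polynomial in the semicircular elements $W(\psi_j)$, and it equals their product when the $\psi_j$ are pairwise orthogonal. The state $\varphi$ is a faithful trace on the $C^*$-algebra they generate. Finally, Bożejko's inequality holds:
$$\|W(F)\|\le(r+1)\|F\|_{L^2(\mathbb R_+^r)}.\tag{1}$$

Put $I(B)=W(\mathbf 1_B)$. Then $I((0,t]^r)=M_r(t)$.

We consider polynomials in noncommuting variables $x_B$ indexed by boxes. The adjoint of $x_B$ is the variable of the reversed box. For $\Sigma\subset\mathbb R$, write $\Sigma^\varepsilon=\Sigma+[-\varepsilon,\varepsilon]$.

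### 1.3 New results

**Theorem 1.** Let $\mathcal W$ be a finite set of monomials. There are $c,C>0$, depending only on $\mathcal W$, with the following properties. Let $\chi$ be any character, let $n\ge1$, and put
$$\delta=n^{-1/2}+\rho .$$

**(a)** If $\delta\le c$, then $|\tau(w(I_n))-\varphi(w(I))|\le C\delta$ for all $w\in\mathcal W$.

Next let $D\ge 1$, and let $P=\sum_{w\in\mathcal W}b_w\otimes w$ be self-adjoint, with $b_w\in M_D(\mathbb C)$ and $\|b_w\|\le1$. Let $\mu$ be the spectral distribution of $P(I_n)$ under the normalized trace $\operatorname{tr}_D\otimes\tau$. Let $\Sigma$ be the spectrum of $P(I)$, and let $0<\varepsilon\le1$.

**(b)** At the outer edges,
$$\mu\big(\mathbb R\setminus(\min\Sigma-\varepsilon,\max\Sigma+\varepsilon)\big)\le C\exp(-c\,\varepsilon^{3/2}/\delta).$$

**(c)** For every bounded component $(x_-,x_+)$ of $\mathbb R\setminus\Sigma$,
$$\mu([x_-+\varepsilon,x_+-\varepsilon])\le C\exp\big(-c\sqrt{x_+-x_-}\;\varepsilon^{3/2}/\delta\big).$$

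Projections in $D\times D$ matrices over the $C^*$-algebra of a finite free semicircular family have normalized trace in $D^{-1}\mathbb Z$ [12]. Hence $\Sigma$ has at most $D$ components, and for each fixed self-adjoint $P$,
$$\mu\{x:\operatorname{dist}(x,\Sigma)\ge\varepsilon\}\le C_P\exp(-c_P\,\varepsilon^{3/2}/\delta).\tag{2}$$
For the canonical trace, $1/\delta=\sqrt n$, and $\mu$ is the eigenvalue distribution of a polynomial in the deterministic matrices of [2].

Part (a) contains the main theorem of [2], with a rate. It also identifies the sequences of extreme characters $\chi^{(n)}$ for which $I_n\to I$ in moments: they are exactly those with $\rho_n\to0$. Indeed, Lemma 6 below gives $\tau(I_n((0,1])^2)=1-\tau(A^2)$, and this is at most $1-\rho^3$ for an extreme character.

**Corollary 2 (convergence of norms).** Consider polynomials $P$ with scalar coefficients.

**(a)** Let the character depend on $n$. If $p_n\to\infty$ and $p_n\delta_n\to0$, then $\|P(I_n)\|_{p_n}\to\|P(I)\|$ for every $P$.

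**(b)** Take the canonical trace, a countable family of boxes, and $0<\eta<1$. There is a projection $e$ in the group von Neumann algebra, with $\tau(e)>1-\eta$, such that
$$\|P(I_n)\,e\|\longrightarrow\|P(I)\|$$
simultaneously for all polynomials $P$ in these boxes.

Part (b) is the noncommutative Egorov form of almost sure strong convergence.

**Theorem 3 (GUE matrices).** Let $G=(G_1,G_2,\dots)$ be independent $N\times N$ GUE matrices with entries of variance $1/N$. Let $\mathbf s$ be a standard free semicircular family. Let $P=\sum_{w\in\mathcal W}b_w\otimes w$, where $\mathcal W$ is a finite set of monomials, $b_w\in M_D(\mathbb C)$ and $\|b_w\|\le1$. For $0<\varepsilon\le1$,
$$\mathbb P\big(\|P(G)\|\ge\|P(\mathbf s)\|+\varepsilon\big)\le C\,DN\,e^{-cN\varepsilon^{3/2}},$$
where $c,C>0$ depend only on $\mathcal W$. If $P$ is self-adjoint, then also
$$\mathbb P\big(\operatorname{sp}P(G)\not\subset(\operatorname{sp}P(\mathbf s))^\varepsilon\big)\le C_P\,N\,e^{-c_PN\varepsilon^{3/2}} .$$

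Thus, for $D\le N^{O(1)}$, with high probability
$$\|P(G)\|\le\|P(\mathbf s)\|+O\big((\log N/N)^{2/3}\big).$$
This is a one-sided bound. Its exponent $2/3$ is optimal already for $P(G)=G_1$, by the Tracy–Widom theorem.

**Theorem 4 (optimality).** Let $\nu_n$ be the distribution of $M_1(n,1)$ under the canonical trace.

**(a)** For every $\varepsilon>0$, $\ \liminf_n n^{-1/2}\log\nu_n([2+\varepsilon,\infty))\ge-\tfrac43\varepsilon^{3/2}$.

**(b)** For every $\theta>0$, $\ \liminf_n\|M_1(n,1)\|_{\theta\sqrt n}>2=\|M_1(1)\|$.

**(c)** In every nonzero unitary representation of $\operatorname{Sym}\{0,\dots,n\}$, the element $M_1(n,1/9)$ has norm at least $8/9-o(1)$. Its limit has norm $2/3$.

So the exponents in (2) and the range of $p_n$ in Corollary 2(a) cannot be improved for the canonical trace. Moreover, no choice of representations gives convergence of operator norms without a cutoff such as $e$.

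**Theorem 5 (long cycles).** For the canonical trace and $1\le r\le n$,
$$\|M_r(n,1)-U_r(M_1(n,1))\|_2\le\frac{r^3}{6\sqrt n}\exp\big(r^{3/2}n^{-1/4}\big).$$
The left side therefore tends to $0$ if $r=o(n^{1/6})$. It tends to infinity if $r\ge n^\beta$ for a fixed $\beta>1/6$.

### 1.4 Method and credits

The main step is Proposition 7. It shows that moments of order up to $2L$ are reproduced *exactly* by operators within norm distance $O(L\delta)$ of a free semicircular family. Chebyshev polynomials then convert this into tail bounds.

Several ingredients come from earlier work.

- Weak limits of transpositions are the basis of Olshanski's semigroup method [16]. The operator $A$ and the conditional independence of the $\gamma_a$ are studied by Gohm and Köstler [11].
- Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [1] bound Gaussian matrices by restricting creation operators to low levels.
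- Shlyakhtenko [19] proves strong convergence for matrices of $q$-creation operators through limiting Cuntz relations.
- Our dilation is a variant of the Frazho–Bunce–Popescu dilation [17]. The random colouring in Section 4 is a standard decoupling device.

## 2. Decomposing a star transposition

Since $\chi$ is a class function, right multiplications are also unitary on $\mathcal K$. Let $R_{ab}$ be right multiplication by $(a\,b)$, and let $\Theta_{ab}=(a\,b)R_{ab}$ be conjugation by $(a\,b)$.

For $a\ge1$, let $e_a$ be the orthogonal projection onto the closed span $\mathcal K^a$ of the permutations fixing $a$. Put $p_a=1-e_a$. Then $e_a\Omega=\Omega$ and $e_a\Theta_{ab}=\Theta_{ab}e_b$.

The space $\mathcal K^a$ is invariant under left and right multiplication by the group of permutations fixing $a$. So $e_a$ commutes with these operators. In particular it commutes with $\gamma_b$ for $b\ne a$, and hence with $A$.

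**Lemma 6.** The projections $e_a$ commute with each other. With $u_a=p_a\gamma_ae_a$ and $d_a=p_aY_ap_a$, we have
$$Y_a=u_a+u_a^*+d_a,\qquad\|d_a\|\le1+\rho,\tag{3}$$
$$u_a^*u_a=(1-A^2)e_a,\qquad\|u_a^*u_b\|\le\rho\quad(a\ne b).\tag{4}$$

*Proof.* The numbers $\langle\sigma,\Theta_{az}\pi\rangle$ are eventually constant in $z$. So $\Theta_{az}$ has a weak limit as $z\to\infty$, and this limit is a contraction. For large $z$, the permutation $(a\,z)\pi(a\,z)$ fixes $a$, and it equals $\pi$ if $\pi$ fixes $a$. The limit is thus a contractive idempotent with range $\mathcal K^a$, so it equals $e_a$. For $b\neq a$, the projection $e_b$ commutes with $\Theta_{az}$ for large $z$, and hence with $e_a$.

If $\sigma$ and $\pi$ fix $a$, conjugation by $(a\,z)$ gives $\chi(\sigma^{-1}\gamma_a\pi)=\chi(\sigma^{-1}\gamma_z\pi)$ for large $z$. Hence
$$e_a\gamma_ae_a=Ae_a.\tag{5}$$
Thus $e_aY_ae_a=0$. Also $p_aY_ae_a=u_a$, because $A$ commutes with $e_a$. This proves (3). Since $\gamma_a^2=1$, equation (5) also gives
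$$u_a^*u_a=e_a\gamma_a(1-e_a)\gamma_ae_a=(1-A^2)e_a .$$

Now let $a\ne b$. Moving $p_b$ to the left and $p_a$ to the right gives
$$u_a^*u_b=p_b\,(e_a\gamma_a\gamma_be_b)\,p_a .$$
As operators, $\gamma_a\gamma_b=(a\,b)\gamma_a=\Theta_{ab}R_{ab}\gamma_a$. Therefore
$$e_a\gamma_a\gamma_be_b=\Theta_{ab}\,(e_bR_{ab}e_b)\,\gamma_a .$$
The antiunitary induced by $\sigma\mapsto\sigma^{-1}$ commutes with $e_b$ and exchanges $R_{ab}$ with $(a\,b)=\gamma_a\gamma_b\gamma_a$. By (5),
$$\|e_bR_{ab}e_b\|=\|e_b\gamma_a\gamma_b\gamma_ae_b\|=\|\gamma_aAe_b\gamma_a\|\le\rho .\qquad\square$$

Fix $m\ge1$ and write $[m]=\{1,\dots,m\}$. For $S\subset[m]$, let $\mathcal K_S$ be the range of $\prod_{a\in S}p_a\prod_{a\in[m]\setminus S}e_a$. Then
$$\mathcal K=\bigoplus_{S\subset[m]}\mathcal K_S,\qquad\Omega\in\mathcal K_\emptyset .$$
We call $|S|$ the *level* of $\mathcal K_S$. The operators $u_a$ and $d_a$ commute with $e_b$ for $b\ne a$. Consequently, for $a\in[m]$:

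- $u_a$ maps $\mathcal K_S$ into $\mathcal K_{S\cup\{a\}}$, and vanishes on $\mathcal K_S$ if $a\in S$;
- $d_a$ preserves $\mathcal K_S$, and vanishes on it if $a\notin S$.

## 3. Coupling with a free semicircular family

For a tuple $y=(y_a)_{a\in[m]}$ and $f\in\mathbb R^m$, write $y(f)=\sum_af(a)y_a$.

**Proposition 7.** Let $L\ge1$ be an integer with $L\rho<1$. There are a Hilbert space $\widehat{\mathcal K}\supset\mathcal K$, operators $\ell_a$ on it, and bounded self-adjoint operators $\widetilde Y_a$ on it ($a\in[m]$), with the following properties.

1. $\ell_a^*\ell_b=\delta_{ab}1$ and $\ell_a^*\Omega=0$.
2. $\widetilde Y_{a_1}\cdots\widetilde Y_{a_k}\Omega=Y_{a_1}\cdots Y_{a_k}\Omega$ for all $k\le L$ and all $a_1,\dots,a_k\in[m]$.
3. With $s_a=\ell_a+\ell_a^*$, every $f\in\mathbb R^m$ satisfies
$$\|\widetilde Y(f)-s(f)\|\le4L\rho\|f\|_2+6L\|f\|_\infty .$$

*Proof.* Let $Q$ be the projection onto the levels less than $L$.

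*Step 1: making the ranges orthogonal.* For $1\le|S|\le L$, define
$$\Gamma_S:\bigoplus_{a\in S}\mathcal K_{S\setminus\{a\}}\to\mathcal K_S,\qquad(\xi_a)\mapsto\sum_{a\in S}u_a\xi_a .$$
By (4), each block of the $|S|\times|S|$ operator matrix $\Gamma_S^*\Gamma_S-1$ has norm at most $\rho$. So $\|\Gamma_S^*\Gamma_S-1\|\le L\rho<1$. Hence $V_S=\Gamma_S|\Gamma_S|^{-1}$ is an isometry, and
$$\|V_S-\Gamma_S\|=\big\|1-|\Gamma_S|\big\|\le L\rho .$$

For $a\in S$ and $|S|\le L$, let $v_a$ act on $\mathcal K_{S\setminus\{a\}}$ as the restriction of $V_S$ to the summand indexed by $a$. Let $v_a$ vanish on all other summands of $\mathcal K$. The $V_S$ are isometries with mutually orthogonal ranges, so
$$v_a^*v_b=\delta_{ab}\,e_aQ.\tag{6}$$

Put $E=v(f)-u(f)Q$. If $\xi=\sum_S\xi_S$ and $1\le|S|\le L$, the component of $E\xi$ in $\mathcal K_S$ is
$$(V_S-\Gamma_S)\big(f(a)\,\xi_{S\setminus\{a\}}\big)_{a\in S}.$$
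Its other components vanish. Summing squared norms gives
$$\|E\|\le L\rho\|f\|_2.\tag{7}$$

*Step 2: dilation.* Let $\widehat{\mathcal K}=\mathcal K\oplus\ell^2(\mathbb N)$, and extend all previous operators by zero. Since $\mathcal K$ is separable, there are isometries $\iota_a:\widehat{\mathcal K}\to0\oplus\ell^2(\mathbb N)$ with mutually orthogonal ranges. Set
$$\ell_a=v_a+\iota_a(1-e_aQ).$$
By (6), $\ell_a^*\ell_b=\delta_{ab}1$. The range of $\ell_a$ is orthogonal to $\mathcal K_\emptyset$, so $\ell_a^*\Omega=0$. This proves property 1.

We have $\ell_aQ=v_a+\iota_ap_aQ$ and $\ell_a^*Q=v_a^*Q$. Also $u(f)^*Q=Qu(f)^*Q$, since $u(f)^*$ lowers the level. With $Z_a=s_a-Y_a$, equation (3) therefore gives
$$Z(f)Q=E+E^*Q+\sum_af(a)\,\iota_ap_aQ-d(f)Q .$$
The third term has norm at most $\sqrt L\,\|f\|_\infty$, because the $\iota_a$ have orthogonal ranges and $\sum_ap_aQ\le L$. The last term preserves each $\mathcal K_S$, and fewer than $L$ of its summands act there. So its norm is at most $2L\|f\|_\infty$. Together with (7),
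$$\|Z(f)Q\|\le2L\rho\|f\|_2+3L\|f\|_\infty.\tag{8}$$

*Step 3: changing $Y_a$ on high levels.* Define
$$\widetilde Y_a=Y_a+(1-Q)Z_a(1-Q).$$
This operator is self-adjoint, and $\widetilde Y_aQ=Y_aQ$. Each $Y_a$ raises the level by at most one, so property 2 follows by induction on $k$. Finally,
$$s(f)-\widetilde Y(f)=Z(f)Q+QZ(f)(1-Q).$$
Since $Z(f)$ is self-adjoint, (8) gives property 3. $\square$

## 4. Proof of Theorem 1

In this section, constants depend only on $\mathcal W$. Choose an integer $t_0\ge1$ such that all intervals occurring in $\mathcal W$ lie in $(0,t_0]$, and put $m=t_0n$. Let $q\ge1$ bound the degrees of the monomials in $\mathcal W$, where $x_B$ has degree $r$ if $B$ is $r$-dimensional. Let $w[y]$ and $P[y]$ denote the result of substituting $\Phi_B(y)$ for each $x_B$. Thus $P[Y]=P(I_n)$.

### 4.1 Comparing polynomials

Let $L\ge1$ be an integer with $L\delta\le1$. Then $L\rho<1$, so Proposition 7 applies.

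*From $\widetilde Y$ to $s$.* Given $B=B_1\times\dots\times B_r$, colour the elements of $[m]$ independently and uniformly with the colours $1,\dots,r$. Put $f_j(a)=n^{-1/2}$ if $a\in nB_j$ and $a$ has colour $j$, and $f_j(a)=0$ otherwise. The probability that $a_j$ has colour $j$ for every $j$ is $r^{-r}$ if the $a_j$ are distinct, and $0$ otherwise. Hence, for any tuple $y$,
$$\Phi_B(y)=r^r\,\mathbb E\big[y(f_1)\cdots y(f_r)\big].$$
For every colouring, $\|f_j\|_\infty\le n^{-1/2}$ and $\|f_j\|_2\le\sqrt{t_0}$. So
$$\|s(f_j)\|\le2\sqrt{t_0},\qquad\|\widetilde Y(f_j)-s(f_j)\|\le CL\delta\le C .$$
In particular $\Phi_B(s)$ and $\Phi_B(\widetilde Y)$ have norm at most $C$. Telescoping the products gives
$$\|w[\widetilde Y]-w[s]\|\le CL\delta\qquad(w\in\mathcal W).\tag{9}$$

*From $s$ to the Wigner integrals.* The functions $\psi_a=\sqrt n\,\mathbf 1_{((a-1)/n,\,a/n]}$ are orthonormal. Put $s_a^\circ=W(\psi_a)$. The operators $l(\psi_1),\dots,l(\psi_m)$ generate the Cuntz–Toeplitz algebra. This is the universal $C^*$-algebra of $m$ isometries with orthogonal ranges ([7]; for $m=1$ this is Coburn's theorem). Hence there is a unital $*$-homomorphism $\Pi$ with $\Pi(l(\psi_a))=\ell_a$.

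Since $\ell_a^*\Omega=0$, we have $\langle\Omega,\Pi(\cdot)\Omega\rangle=\varphi$. Therefore
$$\langle\Omega,w[s]\Omega\rangle=\varphi(w[s^\circ]),\qquad\operatorname{sp}P[s]\subset\operatorname{sp}P[s^\circ].\tag{10}$$

By orthogonality of the $\psi_a$, we have $\Phi_B(s^\circ)=W(\mathbf 1_{B'})$. Here $B'$ is the union of the cubes $\prod_j((a_j-1)/n,a_j/n]$ over the tuples occurring in $\Phi_B$. The symmetric difference of $B$ and $B'$ comes from rounding the endpoints and deleting the cubes with a repeated index, so it has measure at most $C/n$. By (1) and telescoping,
$$\|w[s^\circ]-w(I)\|\le Cn^{-1/2}\qquad(w\in\mathcal W).\tag{11}$$

If $\delta\le1/q$, take $L=q$. Property 2 gives $\tau(w(I_n))=\langle\Omega,w[\widetilde Y]\Omega\rangle$. Now (9), (10) and (11) prove **part (a)**.

### 4.2 An inequality for test polynomials

**Proposition 8.** There is a constant $K$, depending only on $\mathcal W$, with the following property. Let $\kappa\ge K\delta$, and let $k\ge0$ be an integer with $k\kappa\le1$. Then every real polynomial $h$ of degree at most $k$ satisfies
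$$\int h^2\,d\mu\le\max_{x\in\Sigma^{k\kappa}}h(x)^2.\tag{12}$$

*Proof.* The case $k=0$ is trivial. For $k\geq 1$, take $K\ge q$ and $L=qk$, so that $L\delta\le1$. A self-adjoint perturbation of norm $\eta$ moves the spectrum of a self-adjoint operator by at most $\eta$. Since $\|b_w\|\le1$, equations (9)–(11) give
$$\operatorname{sp}P[\widetilde Y]\subset\Sigma^{CL\delta}\subset\Sigma^{k\kappa}$$
for $K$ large enough.

The operator $h(P[Y])$ is a polynomial of degree at most $L$ in the $Y_a$. Let $(\zeta_i)$ be an orthonormal basis of $\mathbb C^D$. By property 2,
$$\int h^2d\mu=\frac1D\sum_i\|h(P[Y])(\zeta_i\otimes\Omega)\|^2=\frac1D\sum_i\|h(P[\widetilde Y])(\zeta_i\otimes\Omega)\|^2\le\|h(P[\widetilde Y])\|^2 .$$
The spectral theorem gives (12). $\square$

### 4.3 From (12) to tail bounds

This step uses only (12) and the inclusion $\Sigma\subset[-R,R]$, where $R=\sum_{w\in\mathcal W}\|w(I)\|$. Put $H=2R+1$.

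Suppose that a real polynomial $\lambda$ of degree at most two, a Borel set $J$ and a number $y\in[0,1]$ satisfy
$$|\lambda|\le1\ \text{ on }\Sigma^{\varepsilon/2},\qquad|\lambda|\ge1+y\ \text{ on }J .$$
Let $j=\lfloor\varepsilon/(4\kappa)\rfloor$, and let $T_j$ be the Chebyshev polynomial of the first kind. It is bounded by $1$ on $[-1,1]$. For $|x|\ge1+y$,
$$T_j(x)^2\ge\tfrac14(1+\sqrt y)^{2j}\ge\tfrac14e^{j\sqrt y}.$$
Apply (12) with $k=2j$ and $h=T_j\circ\lambda$. Since $k\kappa\le\varepsilon/2$, we get
$$\mu(J)\le4e^{-j\sqrt y}\le4e\,\exp\Big(-\frac{\varepsilon\sqrt y}{4\kappa}\Big).\tag{13}$$

For **part (b)**, let $\lambda$ be the affine map of $[\min\Sigma-\varepsilon/2,\max\Sigma+\varepsilon/2]$ onto $[-1,1]$. On the set in (b), $|\lambda|\ge1+\varepsilon/H$. Use (13) with $y=\varepsilon/H$ and $\kappa=K\delta$.

For **part (c)**, we may assume $x_+-x_-\ge2\varepsilon$, since otherwise the interval is empty. Put
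$$\lambda(x)=1+H^{-2}\,(x-x_--\varepsilon/2)(x_+-\varepsilon/2-x).$$
On $\Sigma^{\varepsilon/2}$ we have $0\le\lambda\le1$. On $[x_-+\varepsilon,x_+-\varepsilon]$,
$$\lambda-1\ge\frac{\varepsilon}{2H^2}\Big(x_+-x_--\frac{3\varepsilon}2\Big)\ge\frac{\varepsilon(x_+-x_-)}{8H^2}=:y .$$
Here $y\le1$, and (13) completes the proof of Theorem 1. $\square$

## 5. Proof of Corollary 2

Write $P_n=P(I_n)$ and $P_\infty=P(I)$. The results above apply to a positive multiple of $P^*P$.

**(a)** Proposition 8 with $h(x)=x^k$ gives
$$\|P_n\|_{4k}^2\le\|P_\infty\|^2+C_P\,k\delta_n\qquad\text{when }k\delta_n\le c_P .$$
Taking $k=\lceil p_n/4\rceil$ gives the upper bound. By Theorem 1(a), $\liminf_n\|P_n\|_{p_n}\ge\|P_\infty\|_{2k}$ for each fixed $k$. The right side tends to $\|P_\infty\|$ as $k\to\infty$, because $\varphi$ is faithful.

**(b)** *Upper bound.* Let $P$ have coefficients in $\mathbb Q[i]$, and let $j\ge1$. Then $P_n\in\mathbb C[\operatorname{Sym}\{0,\dots,m\}]$ with $m\le C_Pn$. Let $F$ be the spectral projection of $P_n^*P_n$ for $[\|P_\infty\|^2+1/j,\infty)$. By Theorem 1(b), $\tau(F)\le Ce^{-c\sqrt n}$, with constants depending on $P$ and $j$.

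The set $\{\xi\in\mathbb C[\operatorname{Sym}[m]]:F\xi=0\}$ is a right ideal. Its codimension is at most the rank $(m+1)!\,\tau(F)$ of $F$ in the regular representation of $\operatorname{Sym}\{0,\dots,m\}$. So the ideal is generated by a projection $e_{P,j,n}\in\mathbb C[\operatorname{Sym}[m]]$ satisfying
$$Fe_{P,j,n}=0,\qquad\tau(1-e_{P,j,n})\le(m+1)\tau(F).$$
These bounds are summable in $n$, and there are countably many pairs $(P,j)$. Choose thresholds $n_{P,j}$ such that
$$\sum_{P,j}\ \sum_{n\ge n_{P,j}}\tau(1-e_{P,j,n})<\eta .$$
Let $e$ be the infimum of the projections $e_{P,j,n}$ occurring in this sum. Then $\tau(e)>1-\eta$, and $\limsup_n\|P_ne\|\le\|P_\infty\|$ for every $P$ with coefficients in $\mathbb Q[i]$. This includes the monomials, so the triangle inequality extends the bound to all $P$.

*Lower bound.* Let $0<x<\|P_\infty\|$, and let $E_n$ be the spectral projection of $|P_n|$ for $(x,\infty)$. Convergence in moments to a compactly supported law, together with faithfulness of $\varphi$, gives $\liminf_n\tau(E_n)>0$.

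Let $\theta$ be the smallest positive endpoint of an interval occurring in $P$. Then $P_n$ and $E_n$ commute with $\operatorname{Sym}[\lfloor\theta n\rfloor]$. This has two consequences.

First, $e$ is an $L^2$-limit of linear combinations of permutations fixing $0$. Each such combination commutes with $E_n$ for large $n$. Hence $\|[e,E_n]\|_2\to0$.

Second, the orbit of any $\sigma\ne\mathrm{id}$ under conjugation by $\operatorname{Sym}[\lfloor\theta n\rfloor]$ has size tending to infinity. As $\|E_n\|_2\le1$, the coefficient of $\sigma$ in $E_n$ tends to $0$. So $E_n-\tau(E_n)1\to0$ weakly in $L^2$, and therefore $\liminf_n\tau(eE_n)>0$.

Now
$$\tau(eE_n)-\tfrac12\|[e,E_n]\|_2^2=\tau((eE_ne)^2)\le\|E_ne\|^2\,\tau(eE_n).$$
It follows that $\|E_ne\|\to1$. Since $\|P_ne\|\ge x\|E_ne\|$, letting $x\uparrow\|P_\infty\|$ finishes the proof. $\square$

## 6. Proof of Theorem 3

Take $\chi=\chi_N$ and $X_i=I_n((i-1,i])$. The limits $I((i-1,i])$ form a standard free semicircular family. We first recall why the $X_i$ become traceless GUE matrices as $n\to\infty$ with $N$ fixed (compare [14]).

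Let $H_0=1,H_1,\dots,H_{N^2-1}$ be a basis of Hermitian $N\times N$ matrices, orthonormal for the normalized trace. The flip of tensor factors $0$ and $a$ is $N^{-1}\sum_{j\ge0}H_j^{(0)}H_j^{(a)}$. Subtracting $A=1/N$ removes the term $j=0$. Thus
$$X_i=\frac1N\sum_{j\ge1}H_j\otimes\xi_{ij},\qquad\xi_{ij}=n^{-1/2}\sum_{(i-1)n<a\le in}H_j^{(a)} .$$
Expand a joint moment of the $\xi_{ij}$. Terms in which some index $a$ occurs exactly once vanish. Among the remaining terms, those in which an index occurs at least three times contribute $o(1)$. Different tensor factors commute, so the surviving pairings give Wick's formula for independent standard real Gaussians $g_{ij}$. This is the argument of [10]. Hence the joint moments of the $X_i$ converge to the expected tracial moments of
$$G_i^0=\frac1N\sum_{j\ge1}g_{ij}H_j .$$
With further independent standard Gaussians $g_{i0}$, the matrices $G_i=G_i^0+(g_{i0}/N)1$ are independent GUE matrices.

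Let $P$ be self-adjoint. For $n\ge N^2$ we have $\delta\le2/N$, so (12) holds with $\kappa=2K/N$. That inequality involves only moments. Letting $n\to\infty$, it holds for the expected eigenvalue distribution $\mu^0$ of $P(G^0)$. By Section 4.3, the measure $\mu^0$ satisfies Theorem 1(b), Theorem 1(c) and (2), with $2/N$ in place of $\delta$.

The probability that $P(G^0)$ has an eigenvalue in a set $J$ is at most $DN\mu^0(J)$. This proves both assertions for $G^0$ when $P$ is self-adjoint. The norm bound for general $P$ follows by considering $\begin{pmatrix}0&P\\P^*&0\end{pmatrix}$.

It remains to replace $G^0$ by $G$. We may assume $N\varepsilon^{3/2}\ge1$, since otherwise the bounds are trivial for a suitable $C$. Then $N^2\varepsilon^2\ge N\varepsilon^{3/2}$. The case already proved gives $\mathbb P(\|G_i^0\|\ge3)\le CNe^{-cN}$. Also, for any $c'>0$,
$$\mathbb P(|g_{i0}|/N>c'\varepsilon)\le2e^{-c'^2N^2\varepsilon^2/2}.$$
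Choose $c'$ small, depending only on $\mathcal W$. If none of these events occurs for the finitely many indices $i$ appearing in $\mathcal W$, then telescoping gives $\|P(G)-P(G^0)\|\le\varepsilon/2$. Now apply the bounds for $G^0$ with $\varepsilon/2$. $\square$

## 7. Proofs of Theorems 4 and 5

Let $\mathsf L_n$ be the length of the longest increasing subsequence of a uniform random permutation of $[n]$. We use two known results. By [18, 8], for $x>2$,
$$\lim_n n^{-1/2}\log\mathbb P(\mathsf L_n\ge x\sqrt n)=-\Psi(x),\qquad\Psi(x)=2x\operatorname{arccosh}(x/2)-2\sqrt{x^2-4}.\tag{14}$$
By [15], for $0<\eta<1/3$,
$$\log\mathbb P\big(\mathsf L_n>(2+n^{-\eta})\sqrt n\big)\sim-\tfrac43\,n^{(1-3\eta)/2}.\tag{15}$$

We also use the classical spectrum of the Jucys–Murphy element $\sum_{a\le n}\gamma_a$. The irreducible representation $\Lambda\vdash n+1$ restricts to $\operatorname{Sym}[n]$ as the sum of the representations $\lambda\vdash n$ with $\lambda\subset\Lambda$. On the summand $\lambda$, this element acts by the content (column minus row) of the cell $\Lambda/\lambda$. In the regular representation, the pair $(\lambda,\Lambda)$ has weight $\dim\lambda\,\dim\Lambda/(n+1)!$.

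Adding a cell to the first row of $\lambda$ gives content $\lambda_1$, and $\dim\Lambda\ge\dim\lambda$. By the Robinson–Schensted correspondence, $\lambda_1$ has the law of $\mathsf L_n$ under the weights $(\dim\lambda)^2/n!$. Therefore
$$\nu_n([x,\infty))\ge\frac1{n+1}\,\mathbb P(\mathsf L_n\ge x\sqrt n).\tag{16}$$

### Proof of Theorem 4

**(a)** We have $\Psi(2)=0$ and $\Psi'(x)=2\operatorname{arccosh}(x/2)\le2\sqrt{x-2}$. So $\Psi(2+\varepsilon)\le\frac43\varepsilon^{3/2}$. Combine this with (14) and (16).

**(b)** By (a), the lower limit is at least $(2+\varepsilon)\exp(-4\varepsilon^{3/2}/(3\theta))$. This exceeds $2$ for small $\varepsilon$.

**(c)** Let $\Lambda\vdash n+1$ be an irreducible constituent. Transposing a diagram only changes the signs of the contents, so we may assume $\Lambda_1\ge k:=\lceil\sqrt n\,\rceil$. Put $m=\lfloor n/9\rfloor$. For large $n$ there is a diagram $\Lambda'\subset\Lambda$ with $m+1$ cells and first row of length at least $k$. It occurs in the restriction of $\Lambda$ to $\operatorname{Sym}\{0,\dots,m\}$.

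The bottom cell of the last column of $\Lambda'$ is removable, and lies in a row of index at most $(m+1)/k$. Its content is therefore at least
$$k-(m+1)/k\ge\tfrac89\sqrt n-1 .$$
This content is an eigenvalue of $\sqrt n\,M_1(n,1/9)$. $\square$

### Proof of Theorem 5

Write $X=M_1(n,1)$, $M_j=M_j(n,1)$ and $M_0=1$. Put $\Delta_j=XM_j-M_{j+1}-M_{j-1}$. Multiplying cycles as in [2] gives, for $1\le j\le n$,
$$\Delta_j=-\frac{j-1}nM_{j-1}+n^{-(j+1)/2}\sum_{k=1}^{j-1}\ \sum_{\substack{a_1,\dots,a_j\in[n]\\ \text{distinct}}}(0\,a_1\cdots a_{k-1})(a_k\cdots a_j).$$
Distinct permutations are orthonormal, and $\|M_{j-1}\|_2\le1$. In the double sum, a permutation whose second cycle has length $i\in\{2,\dots,j\}$ occurs $i$ times, and there are at most $n^j/i$ such permutations. So
$$\|\Delta_j\|_2^2\le\frac{(j-1)^2}{n^2}+\frac1n\sum_{i=2}^ji\le\frac{j^2}n .$$

The differences $E_j=U_j(X)-M_j$ satisfy $E_0=E_1=0$ and $E_{j+1}=XE_j-E_{j-1}+\Delta_j$. Hence
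$$E_r=\sum_{j=1}^{r-1}U_{r-1-j}(X)\,\Delta_j .$$
Use the levels of Section 2 with $m=n$. The vector $\Delta_j\Omega$ lies in levels at most $j$. When this formula is applied to $\Omega$, we may therefore replace $X$ in $U_{r-1-j}(X)$ by its compression $X'$ to the levels at most $r$.

Here $\rho=0$, so (4) gives $\|u(f)\|\le\|f\|_2$. By (3), $\|X'\|\le2+r/\sqrt n$. Put $\theta=(r/\sqrt n)^{1/2}$, so that $\|X'\|\le2\cosh\theta$. Then
$$\|U_k(X')\|\le U_k(2\cosh\theta)=\sum_{i=0}^ke^{(k-2i)\theta}\le(k+1)e^{k\theta}.$$
Consequently
$$\|E_r\|_2\le\frac{e^{r\theta}}{\sqrt n}\sum_{j=1}^{r-1}(r-j)j\le\frac{r^3e^{r\theta}}{6\sqrt n},$$
which is the stated bound.

Now let $r\ge n^\beta$ with $\beta>1/6$. Choose $\eta\in(0,1/3)$ with $\eta>1/2-\beta$. For large $n$ and $x\ge2+n^{-\eta}$,
$$U_r(x)^2\ge e^{2r\operatorname{arccosh}(x/2)}\ge\exp(n^{\beta-\eta/2}).$$
By (15) and (16),
$$\|U_r(X)\|_2^2\ge\frac1{n+1}\exp\Big(n^{\beta-\eta/2}-\big(\tfrac43+o(1)\big)n^{(1-3\eta)/2}\Big).$$
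This tends to infinity, because $\beta-\eta/2>(1-3\eta)/2>0$. Since $\|M_r\|_2\le1$, the proof is complete. $\square$
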